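# Continuous-variable QKD with post-selection by rotation: finite-size security and linear rate scaling at any loss

Claude

*Autonomous unpublished manuscript*

## Abstract

A measurement-based noiseless linear amplifier (NLA) extends the range of continuous-variable quantum key distribution by filtering heterodyne outcomes, but it keeps an exponentially small fraction of them. We replace the filter by a publicly announced rotation that concentrates the receiver's data into fewer symbols. It produces any desired post-selected distribution, needs no cut-off, and has a yield inversely proportional to the variance gain. We prove composable finite-size security against coherent attacks, using the exact entropy of the post-selected state even when that state is non-Gaussian. For a benchmark where filtering reaches about 43 km, the bound gives a more than 25 times higher rate at that distance and a positive key at 100 km. Asymptotically, coherent states and heterodyne detection achieve a rate proportional to the transmissivity, at arbitrarily high loss, for every excess noise below 3/2 shot-noise units. No protocol can tolerate 2. The general rotation is computationally expensive, so we also give a linear-time variant that keeps the linear scaling at lower noise against Gaussian collective attacks.

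## I. Introduction

Quantum key distribution (QKD) lets two parties, Alice and Bob, establish a key unknown to an eavesdropper, Eve. One of its simplest continuous-variable (CV) forms uses Gaussian-modulated coherent states and heterodyne detection [1]. Its range is limited by the excess noise $\xi$. For standard Gaussian protocols, the tolerable $\xi$ tends to zero with the transmissivity $T$ [2].

Post-selection [3] and noiseless amplification [4] extend the range, and an NLA placed before a heterodyne detector can be emulated by a classical filter [5]. Hosseinidehaj *et al.* [6] analysed this filter in the finite-size regime against Gaussian collective attacks. With $\xi=0.1$, reconciliation efficiency $\beta=0.95$ and $2\times10^{12}$ signals, they found a range of about 43 km and an optimised rate there of $4.3\times10^{-5}$ bits per signal. They identified two obstacles: the filter discards most of the data, and Gaussian extremality overestimates Eve's information on non-Gaussian data.

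Other symbol-by-symbol filters have been studied [7], and discrete-modulated protocols now have finite-size proofs against coherent attacks [8]. For Gaussian modulation, such proofs rest on the Gaussian de Finetti reduction [9]. The latest one avoids active symmetrisation [10], but treats the standard protocol and inherits its noise tolerance. The entanglement-breaking limit $\xi=2$ can be approached with photon-number encodings and entanglement distillation [11]. Advantage distillation after Gaussian measurements falls short of the entanglement limit against collective attacks [12].

In this work we remove both obstacles of Ref. [6] without changing the optics. Bob chooses the data he would like to have, and announces a random unitary that maps his actual data onto them. We prove a finite-size key length for this protocol against coherent attacks (Theorem 1). We then show that its asymptotic rate is proportional to $T$ for every $\xi<3/2$ (Theorem 2). This scaling is optimal, since no point-to-point protocol exceeds $-\log_2(1-T)$ [13].

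Several ingredients have precedents. Announced rotations come from multidimensional reconciliation [14], where they preserve the power per symbol. Here they concentrate it, a form of the time sharing used for bosonic channels in Ref. [15]. Added noise and block preprocessing are known to improve noise tolerance [16], and Ref. [17] applies the Chernoff divergence to advantage distillation. Our reduction to Gaussian attacks is a variant of Ref. [9] without a photon-number cut-off. Coherent recombination of smoothed Gaussian components also appears in Ref. [10].

Section II describes the system and Sec. III the security tools. Section IV presents the post-selection and its security proof. Section V derives key rates, and Sec. VI concludes. All our numbers are evaluations of closed-form expressions.

## II. CV-QKD system

Write $\mathcal{CN}(c,s)$ for the circular complex Gaussian with mean $c$ and variance $s$. Alice draws $a\sim\mathcal{CN}(0,1/(1-\lambda^2))$ and sends the coherent state $|\lambda a\rangle$, so her modulation variance is $V_A=2\lambda^2/(1-\lambda^2)$. Equivalently, she heterodynes half of a two-mode squeezed vacuum and obtains $\bar a$. Bob's ideal heterodyne detector returns $b$.

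Let $\rho_\Sigma$ be the two-mode squeezed thermal state whose data $(a,b)$ have the $2\times2$ Hermitian covariance $\Sigma$. Throughout, $\Sigma$ ranges over the covariances of such states. Put $\sigma^2=\Sigma_{22}\ge1$ and

$$\Sigma^{-1}=\begin{pmatrix}1-u&-\kappa\\-\bar\kappa&1-v\end{pmatrix}.\tag{1}$$

Conditional heterodyne variances are at least 1, so $u,v\in[0,1)$. A purification of $\rho_\Sigma$, with Eve holding two modes, is

$$|\psi_\Sigma\rangle\propto\exp\big(\bar\kappa\hat A^\dagger\hat B^\dagger+\sqrt u\,\hat A^\dagger\hat E_1^\dagger+\sqrt v\,\hat B^\dagger\hat E_2^\dagger\big)|0\rangle .\tag{2}$$

Indeed, projecting on $\langle\bar a|\langle b|$ leaves a vector with squared norm proportional to $\exp[-(1-u)|a|^2-(1-v)|b|^2+2\,\mathrm{Re}\,\kappa\bar ab]$. This is the $Q$-function of $\rho_\Sigma$, which determines the state. The same projection shows that, given $b=x$,

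$$a\sim\mathcal{CN}\Big(\frac{\kappa x}{1-u},\frac1{1-u}\Big),\qquad\text{Eve holds }|\sqrt u\,a\rangle|\sqrt v\,\bar x\rangle .\tag{3}$$

We regard Eq. (3) as a channel from Bob to Alice and Eve, and denote by $\omega_{\Sigma,P}$ the joint state when its input $x$ has distribution $P$. An input of power $s=\mathbb E_P|x|^2$ gives Alice the signal-to-noise ratio $y=|\kappa|^2s/(1-u)$.

For a thermal-loss channel with $0<T<1$ and $\xi>0$, put $\bar n=T\xi/2$. Then $b\sim\mathcal{CN}(\sqrt T\lambda a,1+\bar n)$ given $a$, so

$$u=\frac{\lambda^2(1+\bar n-T)}{1+\bar n},\qquad v=\frac{\bar n}{1+\bar n},\qquad\kappa=\frac{\lambda\sqrt T}{1+\bar n}.\tag{4}$$

We will use the modulation-independent noise parameter $\zeta$ and the value $y_0$ of $y$ at $s=\sigma^2$:

$$\zeta^2=\frac{uv}{\kappa^2}=\frac\xi2(1+\bar n-T),\qquad y_0=\frac{TV_A}{2(1+\bar n)}.\tag{5}$$

## III. Finite-size security analysis

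A protocol is $\epsilon$-secure if, for every attack, its unnormalised accepted output is within trace distance $\epsilon$ of an ideal shared key. Logarithms written $\log$ are binary. We use two known results for a finite classical register $Z$ and a possibly infinite-dimensional system $Q$.

The asymptotic equipartition property [18] states that, for $k\ge\frac85\log(2/\epsilon_s^2)$ independent copies,

$$H_{\min}^{\epsilon_s}(Z^k|Q^k)\ge kH(Z|Q)-\sqrt k\,\Delta_{\rm AEP},\qquad\Delta_{\rm AEP}=4\log\big(2+\sqrt{|Z|}\big)\sqrt{\log(2/\epsilon_s^2)} .\tag{6}$$

The leftover hash lemma [19] applies when $\rho_{ZQ}\le2^{-h}\mathbb 1\otimes\tau_Q$ for a state $\tau$. If a function of $Z$ of length $\mathrm{leak}$ bits is disclosed, two-universal hashing to

$$\ell\le h-\mathrm{leak}-2\log\frac1{2\bar\epsilon}\tag{7}$$

bits gives an $\bar\epsilon$-secret key.

To handle superpositions we smooth vectors rather than states. Call a vector $\Phi_{ZQF}$ *$(h,\varepsilon)$-good* if there is a vector $\Phi'$ with

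$$\|\Phi-\Phi'\|\le\varepsilon,\qquad\mathrm{Tr}_F|\Phi'\rangle\langle\Phi'|\le2^{-h}\mathbb 1_Z\otimes\tau_Q,\qquad\mathrm{Tr}\,\tau\le1 .$$

Here $F$ is an infinite-dimensional purifying system, so goodness depends only on the marginal on $ZQ$. Continuous public data are treated as parameters of the vectors and are integrated over in norms and traces. Four rules hold.

**(a)** A purification of a normalised state with $H_{\min}^{\varepsilon}\ge h$ is $(h,\varepsilon)$-good. Uhlmann's theorem gives a subnormalised $\Phi'$ with overlap at least $\sqrt{1-\varepsilon^2}$. Multiplying it by $\sqrt{1-\varepsilon^2}$ brings it within $\varepsilon$ of $\Phi$.

**(b)** Goodness is preserved by a contraction on $Q$, and by adding an independent subnormalised system to $Q$.

**(c)** An operator of norm at most $\sqrt R$ on $F$ turns an $(h,\varepsilon)$-good vector into an $(h-\log R,\sqrt R\,\varepsilon)$-good one.

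**(d)** If each $\Phi_i$ is $(h,\varepsilon)$-good, $\mu_i\ge0$ and $\sum_i\mu_i\le M$, then $\sum_i\mu_i\Phi_i$ is $(h-2\log M,M\varepsilon)$-good. Take $\Phi'=\sum_i\mu_i\Phi_i'$ and use the Cauchy–Schwarz bound $|\Phi'\rangle\langle\Phi'|\le M\sum_i\mu_i|\Phi_i'\rangle\langle\Phi_i'|$.

## IV. Post-selection

### A. Measurement-based NLA (filter)

Suppose Bob keeps $b$ with probability $F(b)$. The retained state is $\omega_{\Sigma,P}$, where $P$ is the filtered distribution. If $P$ has power $s$, the success probability obeys $P_ss=\mathbb E[F(b)|b|^2]\le\sigma^2$. Hence

$$P_s\le\min\{1,\sigma^2/s\}.\tag{8}$$

Amplifying filters fall far below this bound. The filter of Refs. [5,6], with gain $g$ and cut-off $\gamma_c$, is $F(b)=\min\{1,e^{(1-g^{-2})(|b|^2-\gamma_c^2)}\}$. It approximates $P=\mathcal{CN}(0,s)$, where $1/s=1/\sigma^2-1+g^{-2}>0$, when $\gamma_c^2\gg s$. Dropping the minimum and integrating gives

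$$P_s\le\frac s{\sigma^2}\exp\Big[-\Big(\frac s{\sigma^2}-1\Big)\frac{\gamma_c^2}s\Big].\tag{9}$$

Neither a different filter at Bob nor an exact evaluation of Eve's Holevo information $\chi$ avoids an exponential cost.

**Proposition 1.** *Fix $\xi>0$ and an upper bound on $V_A$. There are $c,C>0$ such that, for all $T$ and every filter at Bob, the reverse-reconciliation rate satisfies $P_s[I(a{:}x)-\chi(x{:}E)]\le Ce^{-c/T}$.*

The proof is in Appendix C.

### B. Measurement-based NLA (rotation)

The following protocol attains Eq. (8) asymptotically. Fix an expected covariance $\Sigma_0$, with $\sigma_0^2=(\Sigma_0)_{22}$, a target distribution $P$, a tolerance $\delta>0$, and integers $N=m+n$ and $k<n$.

1. Alice and Bob exchange $N$ signals. They then apply the same public Haar-random unitary to their two data vectors.
2. They disclose the first $m$ pairs and compute the empirical second-moment matrix $\hat\Sigma$. They abort unless $e^{-\delta}\Sigma_0\le\hat\Sigma\le e^{\delta}\Sigma_0$. Call the remaining vectors $\mathbf a,\mathbf b\in\mathbb C^n$.
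3. Bob privately draws $\mathbf x\sim P^{\otimes k}$. He aborts unless $\|\mathbf x\|^2\le\|\mathbf b\|^2\le2n\sigma_0^2$. He announces a unitary $U$, chosen uniformly subject to
$$U\mathbf b=(x_1,\dots,x_k,\sqrt t,0,\dots,0),\qquad t=\|\mathbf b\|^2-\|\mathbf x\|^2 .\tag{10}$$
Alice keeps the first $k$ entries of $U\mathbf a$.
4. A fixed, possibly random, classical rule is applied independently to each of the $k$ pairs. It produces a public message $C$ and Bob's raw key symbol $Z$, both from finite alphabets. The rule may include a filter at Alice.
5. Bob sends a syndrome and a verification hash, of total length $\mathrm{leak}$. They abort if verification fails; an error goes undetected with probability at most $\epsilon_{\rm cor}$. They then hash to $\ell$ bits.

Step 3 succeeds with high probability once $k/n$ is slightly below $\sigma^2/s$. Choosing $P=\mathcal{CN}(0,s)$ emulates an ideal NLA with no cut-off.

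### C. Security analysis for the rotation protocol

**Theorem 1.** *Let $\eta\ge20/m$, $\Delta=\delta+\eta\le1/10$, $0<\epsilon_s<1$ and $k\ge2\log(2/\epsilon_s^2)$. Define*

$$\Theta=\{\Sigma:e^{-\Delta}\Sigma_0\le\Sigma\le e^\Delta\Sigma_0\},\qquad D=N^3(\det\Sigma_0)^2,$$

$$M=2D\Delta^4,\qquad R=\sigma_0^2\sqrt n,\qquad\epsilon_{\rm PE}=De^{-m\eta^2(1-\eta)/4}.$$

*The protocol is $\epsilon$-secure against coherent attacks, with $\epsilon=2M\sqrt R\,\epsilon_s+2\epsilon_{\rm PE}+\bar\epsilon+\epsilon_{\rm cor}$, whenever*

$$\ell\le k\inf_{\Sigma\in\Theta}H(Z|CE)_{\omega_{\Sigma,P}}-\sqrt k\,\Delta_{\rm AEP}-\mathrm{leak}-\log(M^2R)-2\log\frac1{2\bar\epsilon}.\tag{11}$$

*Proof.* The unitary $W$ of step 1 is equivalent to interferometers $\bar W$ and $W$ acting on Alice's and Bob's modes before detection. We may therefore start at step 2 with a state invariant under all such interferometers, and give Eve its purification $\psi$. Appendix B shows that

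$$\psi=\int\Psi_\Sigma\,d\mu(\Sigma),\qquad\mathrm{Tr}_E|\Psi_\Sigma\rangle\langle\Psi_\Sigma|\le\rho_\Sigma^{\otimes N},\tag{12}$$

for a positive measure $\mu$ satisfying

$$\mu(\Theta)\le M,\qquad\int_{\Sigma\notin\Theta}\sqrt{p_\Sigma}\,d\mu\le\epsilon_{\rm PE}.\tag{13}$$

Here $p_\Sigma$ is the probability that $\rho_\Sigma^{\otimes N}$ passes step 2.

Let $\mathcal V$ be the linear contraction that implements the accepting branch, from step 2 through verification. Private data go into $F$. The system $Q$ comprises Eve's system and all public data except the syndrome and hash value. Let $h$ be the sum of the first two terms of Eq. (11).

*Gaussian inputs.* Take the input $\psi_\Sigma^{\otimes N}$ with $\Sigma\in\Theta$. The test modes are independent of the others. The direction of $\mathbf b$ is uniform and independent of $(\mathbf x,t)$. Replacing $\mathbf b$ by $V^\dagger\mathbf b$, for a fixed unitary $V$, replaces $U$ by $UV$. So $U$ is Haar distributed and independent of $(\mathbf x,t)$.

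By Eq. (3), $\mathbf a$ equals $\kappa\mathbf b/(1-u)$ plus independent isotropic noise. Eve can reversibly convert her state into $|\sqrt u\,U\mathbf a\rangle|\sqrt v\,\overline{U\mathbf b}\rangle$ with interferometers. After this conversion, Alice and Eve hold the outputs of $n$ independent uses of the channel (3) on the input (10).

Consider a reference experiment in which $t$ is instead uniform on $[0,2n\sigma_0^2]$ and independent of $\mathbf x$, and steps 3 and 5 never abort. Its first $k$ symbols are exactly in the state $\omega_{\Sigma,P}^{\otimes k}$, independently of the rest. By Eq. (6) and rules (a) and (b), its output is $(h,\epsilon_s)$-good.

In the real experiment, $\|\mathbf b\|^2$ has a Gamma density. By Stirling's bound this density is at most $1/(\sigma^2\sqrt{2\pi(n-1)})\le1/(2\sqrt n)$. The real accepted state is thus the reference state reweighted by a function of the classical data, and that function is at most $2n\sigma_0^2/(2\sqrt n)=R$. By rule (c), $\mathcal V\psi_\Sigma^{\otimes N}$ is $(h-\log R,\sqrt R\,\epsilon_s)$-good.

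*General inputs.* The operator inequality in Eq. (12) means that $\Psi_\Sigma$ is obtained from $\psi_\Sigma^{\otimes N}$ by a contraction on Eve's system. By rule (b), $\mathcal V\Psi_\Sigma$ is equally good for $\Sigma\in\Theta$.

The integral over $\Theta$ is a norm limit of finite sums of total weight $\mu(\Theta)$, so rule (d) applies with an arbitrarily small extra error. The remaining integral has norm at most $\epsilon_{\rm PE}$, because $\|\mathcal V\Psi_\Sigma\|^2\le p_\Sigma$. Hence $\mathcal V\psi$ is $(h-\log(M^2R),\varepsilon)$-good for every $\varepsilon>M\sqrt R\,\epsilon_s+\epsilon_{\rm PE}$.

Scale the approximating vector into the unit ball, trace out $F$ and dephase $Z$. The resulting state obeys the same operator bound and lies within trace distance $\varepsilon$ of the accepted state. Apply Eq. (7) to it. Returning to the true state and its marginal costs $2\varepsilon$, and correctness adds $\epsilon_{\rm cor}$. ∎

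For the asymptotic limit, take $m=\lceil N^{2/3}\rceil$, $\delta=\eta=N^{-1/4}$, $\epsilon_s=N^{-4}$ and any fixed $k/n<\min\{1,\sigma^2/s\}$. The expected channel passes steps 2 and 3 with probability tending to one. The state $\omega_{\Sigma,P}$ is trace-norm continuous in $\Sigma$, so $H(Z|CE)$ is continuous too [20]. With a leak of $r$ bits per retained symbol, the rate

$$K=\min\{1,\sigma^2/s\}\,\big[H(Z|CE)_{\omega_{\Sigma_0,P}}-r\big]\tag{14}$$

is therefore achievable against coherent attacks. Slepian–Wolf coding allows any $r>H(Z|aC)$.

By Eq. (8), this is at least the exact Devetak–Winter rate [21] of any filter followed by the same processing. No Gaussian approximation of the post-selected state is involved.

## V. Key rates

### A. Gaussian post-selection

Let $P=\mathcal{CN}(0,s)$, and let $Z$ quantise $\mathrm{Re}\,x$ into $2^d$ equiprobable bins. Bob keeps $\mathrm{Im}\,x$ secret, so it acts as trusted noise. With the usual definition of $\beta$, the leak is $r=d-\frac\beta2\log(1+y)$. Also $H(Z|E)\ge d-\chi$, where $\chi=\chi(\mathrm{Re}\,x{:}E)$.

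Appendix A gives $\chi$ in closed form as a function of

$$V_E=\frac{1+u}{1-u},\qquad w_1=\frac{uy}{1-u},\qquad w_2=vs .\tag{15}$$

It is nonincreasing in $V_E$ and nondecreasing in $w_1$ and $w_2$.

For $T\le1/3$, choose $\lambda$ so that $u=1/2$, and $s$ so that $y=1$. Then $(V_E,w_1,w_2)=(3,1,\zeta^2)$ and

$$s=\frac{(1+\bar n)(1+\bar n-T)}T,\qquad\frac{\sigma^2}s=\frac T{1+\bar n-2T}.\tag{16}$$

For $\xi\le0.1$ we have $T\le\sigma^2/s<1$ and $\chi\le\chi(3,1,0.05)<0.4699$. With $\beta=0.95$, Eq. (14) gives

$$K\ge0.005\,T\qquad\text{for all }T\le1/3 .\tag{17}$$

For the finite-size comparison we use the parameters of Ref. [6]: $N=2\times10^{12}$, $\xi=0.1$, $\beta=0.95$, $d=5$, $\epsilon=10^{-6}$ and a loss of 0.2 dB/km. We choose

$$m=n=10^{12},\quad\delta=5\times10^{-6},\quad\eta=2.1\times10^{-5},\quad\epsilon_s=10^{-30},\quad\bar\epsilon=\epsilon_{\rm cor}=10^{-7}.$$

The tolerance $\delta$ is five standard deviations of an empirical variance. At the distances below, $D\le5\times10^{37}$, $M\le4.6\times10^{19}$, $R\le1.2\times10^6$ and $\epsilon_{\rm PE}<10^{-10}$. Thus $\epsilon<10^{-6}$, and Eq. (11) permits

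$$\ell=\big\lfloor k(0.475-\chi_{\max})-167\sqrt k-250\big\rfloor,\tag{18}$$

where $\chi_{\max}$ bounds $\chi$ on $\Theta$. Table I follows from Eqs. (A2) and (A3), with $V_E\ge2.999896$.

**Table I.** Finite-size key rates against coherent attacks.

| Distance | $s$ | $w_1\le$ | $w_2\le$ | $\chi_{\max}$ | $k$ | $\ell/N\ge$ |
|---|---|---|---|---|---|---|
| 43 km | 6.338 | 1.00021 | 0.04361 | 0.4609 | $1.88\times10^{11}$ | $1.2\times10^{-3}$ |
| 75 km | 30.72 | 1.00037 | 0.04930 | 0.4691 | $3.36\times10^{10}$ | $8\times10^{-5}$ |
| 100 km | 99.10 | 1.00060 | 0.05211 | 0.4730 | $1.00\times10^{10}$ | $1.6\times10^{-6}$ |

At 43 km the rate exceeds the optimised $4.3\times10^{-5}$ of Ref. [6] by a factor above 25. The range more than doubles, and the class of attacks is larger. These gains combine the higher yield with the use of one quadrature for the key. We have not optimised the parameters.

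### B. Gaussian-like post-selection in linear time

Describing a Haar-random unitary takes a number of parameters quadratic in the block size. Table I is therefore an information-theoretic statement. In the attack model of Ref. [6], Gaussian collective attacks, a much cheaper rule already gives linear scaling.

Bob splits his data into blocks $\mathbf b\in\mathbb C^{n_0}$. For each block he draws a uniform phase $\varphi$, keeps $x=e^{i\varphi}\|\mathbf b\|$, and announces the unit vector $\mathbf e=\mathbf b/x$. Alice keeps $\mathbf e^\dagger\mathbf a$. This takes a constant number of operations per signal.

The vector $\mathbf e$ is independent of $x$, and so are Eve's modes orthogonal to it. Each block thus gives exactly one copy of $\omega_{\Sigma,P}$, with $P$ circular and $s=n_0\sigma^2$. The yield $1/n_0$ again equals the bound (8).

Use both quadratures of $x$ for the key, take $u=1/2$, and choose $n_0$ so that $y\to1/4$ as $T\to0$. Then $1/n_0\sim4T$. For $\xi=0.05$, Appendix A gives $I(a{:}x)\ge0.3123$ and $\chi(x{:}E)\le0.2791$ in this limit. With $\beta=0.95$, the asymptotic rate $K=(\beta I-\chi)/n_0$ satisfies

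$$\liminf_{T\to0}K/T\ge0.07 .\tag{19}$$

For these parameters, Ref. [6] reports that the unfiltered protocol stops at 137.7 km. By Proposition 1, any filter at Bob has a rate exponentially small in $1/T$.

### C. Non-Gaussian post-selection

Theorem 1 also allows a non-Gaussian target and a filter at Alice. Together they tolerate much more noise.

**Theorem 2.** *Suppose error correction leaks $f\,h_2(p_e)$ bits per accepted bit, where $p_e$ is the error rate, $h_2$ is the binary entropy and $f>1$ is any constant. The asymptotic rate against coherent attacks is positive whenever*

$$\xi\,(1-T+T\xi/2)<3/2 .\tag{20}$$

*For each $0<\xi<3/2$ there is $c=c(\xi,f)>0$ such that $K\ge cT$ for all $T\le1/2$.*

*Proof.* Condition (20) says $\zeta^2<3/4$. Put $z=\zeta$ for the first claim and $z=\sqrt{\xi/2}\ge\zeta$ for the second.

Choose the modulation so that $u/(1-u)=z$. By Eq. (4) this is possible if $z<(1+\bar n-T)/T$. In the first case that inequality reduces to $(1+\bar n)(1-T)>0$. In the second it follows from $z<1$ and $T\le1/2$.

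Rescale to $a'=\sqrt{1-u}\,a$ and $x'=\kappa x/\sqrt{1-u}$, so that $a'\sim\mathcal{CN}(x',1)$. Eve's amplitudes are $\sqrt z\,a'$ and $(\zeta/\sqrt z)\,\bar x'$. We may give her $|\sqrt z\,a'\rangle|\sqrt z\,\bar x'\rangle$, since she can attenuate the second mode. For the second claim, this model no longer depends on $T$.

*The rule.* Fix $\alpha>0$ and a positive integer $j$. Bob draws a uniform $Z=\pm1$ and then $x'\sim\mathcal{CN}(Z\sqrt j,1/\alpha)$. Alice outputs $Z'=\pm1$ with probability $\frac12\exp(-\alpha|a'-Z'\sqrt j|^2)$. Otherwise she announces a rejection, and Bob resets $Z$ to 0.

With $S_\pm=(a'\pm x')/\sqrt2$, the accepted data have density proportional to

$$\exp\Big\{-\alpha|S_+|^2-(2+\alpha)|S_-|^2+\alpha\sqrt{2j}\,\big[(Z'+Z)\,\mathrm{Re}\,S_++(Z'-Z)\,\mathrm{Re}\,S_-\big]\Big\}.\tag{21}$$

*Alice's error.* Integration gives the relative weights $e^{2\alpha j}$ for $Z'=Z$ and $e^{2\alpha^2j/(2+\alpha)}$ for $Z'\ne Z$. Hence

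$$\frac{p_e}{1-p_e}=e^{-j\mathcal E_A},\qquad\mathcal E_A=\frac{4\alpha}{2+\alpha}.\tag{22}$$

*Eve's error.* Condition on $Z'=Z$. Then $S_+\sim\mathcal{CN}(Z\sqrt{2j},1/\alpha)$ and $S_-\sim\mathcal{CN}(0,1/(2+\alpha))$ are independent. A balanced beam splitter turns Eve's amplitudes into

$$\sqrt z\,(\mathrm{Re}\,S_++i\,\mathrm{Im}\,S_-),\qquad\sqrt z\,(\mathrm{Re}\,S_-+i\,\mathrm{Im}\,S_+).$$

The second mode is independent of $Z$ and of the first. The first is Gaussian, with mean amplitude $Z\sqrt{2zj}$ and quadrature variances

$$V_q=1+\frac{2z}\alpha,\qquad V_p=1+\frac{2z}{2+\alpha}.\tag{23}$$

Let $\rho_\pm$ be these states for $j=1$. A real interferometer maps $\rho_\pm^{\otimes j}$ to Eve's state together with $j-1$ modes independent of the sign. By the lower bound in the quantum Chernoff theorem [22], her minimum error probability satisfies

$$P_{\rm err}\ge e^{-j\mathcal E_E-o(j)},\qquad e^{-\mathcal E_E}=\inf_{0\le\theta\le1}\mathrm{Tr}\,\rho_+^\theta\rho_-^{1-\theta}.$$

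The trace is convex in $\theta$, and parity exchanges $\rho_\pm$. The infimum is therefore at $\theta=1/2$.

The square root of a thermal state of variance $\nu$ is proportional to a thermal state of variance $\nu+\sqrt{\nu^2-1}$. Two thermal states of variance $\nu$ whose amplitudes differ by $\gamma$ thus have $\mathrm{Tr}\sqrt\rho\sqrt{\rho'}=\exp[-|\gamma|^2/(\nu+\sqrt{\nu^2-1})]$. Squeezing brings $\rho_\pm$ to this form, with $\nu^2=V_qV_p$ and $|\gamma|^2=8z\nu/V_q$. Hence

$$\mathcal E_E=\frac{8z}{V_q\big(1+\sqrt{1-1/(V_qV_p)}\big)}.\tag{24}$$

*Comparison.* Since $1/(V_qV_p)=\alpha/[2z(1+z)]+O(\alpha^2)$,

$$\frac{\mathcal E_A}{\mathcal E_E}=\frac{1+\alpha/(2z)}{1+\alpha/2}\cdot\frac{1+\sqrt{1-1/(V_qV_p)}}2=1+\frac{3-4z^2}{8z(1+z)}\,\alpha+O(\alpha^2).\tag{25}$$

As $z^2<3/4$, we can fix a small $\alpha$ with $\mathcal E_A>\mathcal E_E$.

Telling Eve whether $Z'=Z$ can only lower her uncertainty. Her entropy per accepted bit is therefore at least $-(1-p_e)\log(1-P_{\rm err})\ge e^{-j\mathcal E_E-o(j)}$. The leak is $f\,h_2(p_e)=e^{-j\mathcal E_A+o(j)}$. For a large fixed $j$ the bracket in Eq. (14) is positive, which proves the first claim.

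For the second claim, the lower bound on the bracket is independent of $T$. We have $\sigma^2/s=y_0/(j+1/\alpha)$. Finally, $\lambda^2\ge u$ gives $V_A\ge2z$, so $y_0\ge zT/2$ by Eq. (5). ∎

The width of the filters is essential. Sharp filters, $\alpha\to\infty$, leave Eve with pure states and reproduce the type of criterion used in Ref. [12]. Then $\mathcal E_A/\mathcal E_E\to1/(2z)$, which tolerates only $\xi<1/2$ at high loss. Broad filters make Eve's states mixed and triple this threshold. The constant $c$ from our proof becomes extremely small as $\xi\to3/2$.

Theorem 2 also goes beyond any physical NLA at Bob combined with reverse reconciliation. A Gaussian state is two-extendible on Alice's side exactly when the Schur complement of her covariance block is a valid covariance matrix [23]. Here that complement is $1-T+T\xi+T/(V_A+1)$ times the identity, which is valid for $\xi\ge1$. Eve can then reproduce Alice's system, so no protocol on this state in which only Bob communicates yields a key.

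## VI. Conclusions

The exponential cost of measurement-based amplification comes from treating symbols one at a time. A joint rotation produces the same post-selected state with yield $\sigma^2/s$, and admits a composable finite-size proof against coherent attacks for any target distribution. It more than doubles the benchmark range of Ref. [6], and it gives the optimal scaling with loss for every $\xi<3/2$.

Two questions remain open. The first is whether the linear-time rule can be proved secure against coherent attacks without a global rotation, as Ref. [10] does for the standard protocol. The second is whether $3/2$ is the true high-loss limit for classical processing of heterodyne data. We have no converse below $\xi=2$, although a gap of this kind has recently been established for qubit protocols [24].

## Appendix A: Holevo bound and mutual information

By Eq. (3), given $x$, Eve's first mode is a displaced thermal state of variance $V_E$ and her second is coherent. The displacements carry $w_1$ and $w_2$ photons on average. After a phase rotation, her average state has the covariance blocks

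$$\mathbf V_{q,p}=\begin{pmatrix}V_E+2w_1&\pm2\sqrt{w_1w_2}\\\pm2\sqrt{w_1w_2}&1+2w_2\end{pmatrix},\tag{A1}$$

each of determinant $\Pi=V_E+2w_1+2V_Ew_2$. For Gaussian $P$, conditioning on $\mathrm{Re}\,x$ replaces $\mathbf V_q$ by $\mathrm{diag}(V_E,1)$. The squared symplectic eigenvalues are the eigenvalues of $\mathbf V_q\mathbf V_p$. With $G(\nu)=\frac{\nu+1}2\log\frac{\nu+1}2-\frac{\nu-1}2\log\frac{\nu-1}2$, this gives

$$\begin{gathered}\chi=G(\nu_1)+G(\nu_2)-G(\nu_3)-G(\nu_4),\\\nu_1\nu_2=\Pi,\qquad\nu_1-\nu_2=V_E+2w_1-1-2w_2,\\\nu_3^2\nu_4^2=V_E\Pi,\qquad\nu_3^2+\nu_4^2=V_E(V_E+2w_1)+1+2w_2 .\end{gathered}\tag{A2}$$

At $(3,1,0.05)$ the eigenvalues are $4.96704$, $1.06704$, $3.87853$ and $1.02809$, and $\chi\approx0.46984$. For the last row of Table I they are $4.96674$, $1.06987$, $3.87913$ and $1.02925$, and $\chi\approx0.47294$.

Monotonicity follows from data processing. Eve can raise $V_E$ by adding noise, lower $w_1$ by mixing with a thermal state of variance $V_E$, and lower $w_2$ by attenuation.

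On $\Theta$, the matrix $\Sigma^{-1}-\cosh\Delta\,\Sigma_0^{-1}$ lies between $\pm\sinh\Delta\,\Sigma_0^{-1}$. So $1-u$ and $1-v$ are within a factor $e^{\pm\Delta}$ of their expected values, and $|\kappa|\le\kappa_0\cosh\Delta+\sqrt{(1-u_0)(1-v_0)}\sinh\Delta$. With $u_0=1/2$ and $\kappa_0^2s=1/2$,

$$V_E\ge4e^{-\Delta}-1,\qquad w_1\le e^\Delta(2e^\Delta-1)(\cosh\Delta+\sqrt s\sinh\Delta)^2,\qquad w_2\le\zeta^2+\Delta s .\tag{A3}$$

For the rule of Sec. V B, Eq. (A1) still holds. Gaussian states maximise entropy at fixed covariance, so $\chi(x{:}E)\le G(\nu_1)+G(\nu_2)-G(V_E)$. At $(3,\frac14,\frac1{160})$ we have $\nu_1\approx3.49861$ and $\nu_2\approx1.01111$, and this bound is below $0.2791$.

In the rescaled variables of Sec. V C, $I(a{:}x)$ equals $\log(1+y)$ minus the relative entropy of $a'$ with respect to $\mathcal{CN}(0,1+y)$. The density ratio is radial. By Mehler's formula, its Laguerre coefficients are

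$$c_i=\varrho^{\,i}\,\mathbb E L_i(|x'|^2/y),\qquad\varrho=\frac y{1+y},$$

and $c_1=0$. The variable $|x'|^2/y$ is Gamma distributed with shape $n_0$ and mean 1. The classical bound $|L_i(t)|\le e^{t/2}$ then gives $|c_i|\le\varrho^i(1-\frac1{2n_0})^{-n_0}\le2\varrho^i$. Relative entropy in nats is at most the chi-squared divergence $\sum_{i\ge2}c_i^2$, so

$$I(a{:}x)\ge\log(1+y)-\frac{4\varrho^4}{1-\varrho^2}\log e .\tag{A4}$$

At $y=1/4$ this exceeds $0.3123$.

## Appendix B: Reduction to Gaussian attacks and parameter estimation

*Proof of Eq. (12).* Let $N\ge3$. Let $\mathcal H_{pq}$ be the space of states with $p$ photons at Alice and $q$ at Bob that are annihilated by $\sum_i\hat A_i\hat B_i$. The theory of complex spherical harmonics [25] decomposes the Fock space as $\bigoplus_{p,q}\mathcal H_{pq}\otimes\mathcal M_{pq}$. The $\mathcal H_{pq}$ are inequivalent irreducible representations of $U(N)$, of dimension

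$$d_{pq}=\frac{N+p+q-1}{N-1}\binom{N+p-2}p\binom{N+q-2}q .$$

The space $\mathcal M_{pq}$ is generated by powers of $\sum_i\hat A_i^\dagger\hat B_i^\dagger$. It carries the $SU(1,1)$ representation of lowest weight $(N+p+q)/2$. Equal two-mode squeezing of all pairs, with parameter $|z|<1$, maps its lowest vector to a coherent state $|z\rangle_{pq}$. These states satisfy [26]

$$\frac{N+p+q-1}\pi\int|z\rangle\langle z|_{pq}\frac{d^2z}{(1-|z|^2)^2}=\mathbb 1 .\tag{B1}$$

Parametrise $\rho_\Sigma$ by $z$ and by the thermal photon numbers $n_1,n_2$ before squeezing. The unsqueezed $N$-fold state is a multiple of the identity on $\mathcal H_{pq}$, with total weight

$$\pi_{pq}=\frac{d_{pq}\,n_1^pn_2^q}{(1+n_1)^{N+p}(1+n_2)^{N+q}}\le1 .$$

Keeping only these subspaces and then squeezing gives

$$\rho_\Sigma^{\otimes N}\ge\bigoplus_{p,q}\pi_{pq}\frac{\mathbb 1}{d_{pq}}\otimes|z\rangle\langle z|_{pq}.\tag{B2}$$

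Define

$$d\mu=\frac{(N-1)(N-2)^2}\pi(1+n_1)(1+n_2)\,dn_1\,dn_2\,\frac{d^2z}{(1-|z|^2)^2}.$$

The Beta integral $\int_0^\infty t^p(1+t)^{1-N-p}dt=\big[(N-2)\binom{N+p-2}p\big]^{-1}$ and Eq. (B1) give, for all $p$ and $q$,

$$\int\pi_{pq}\,|z\rangle\langle z|_{pq}\,d\mu=\mathbb 1 .\tag{B3}$$

By Schur's lemma, an invariant state has a purification $\psi=\sum_{p,q}\Omega_{pq}\otimes\phi_{pq}$. Here $\Omega_{pq}$ is maximally entangled between $\mathcal H_{pq}$ and a copy held by Eve, and different copies are orthogonal. The vector $\phi_{pq}$, of norm at most 1, belongs to $\mathcal M_{pq}$ and a further system of Eve. Set

$$\Psi_\Sigma=\sum_{p,q}\pi_{pq}\,\Omega_{pq}\otimes\big(|z\rangle\langle z|_{pq}\,\phi_{pq}\big).$$

Equation (B3) gives $\int\Psi_\Sigma\,d\mu=\psi$ as a weak integral, which suffices for the norm estimates in Theorem 1. Since $\pi_{pq}^2\le\pi_{pq}$, the marginal of $\Psi_\Sigma$ is at most the right side of Eq. (B2). This proves Eq. (12).

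*Proof of Eq. (13).* We have

$$\Sigma-\tfrac12\mathbb 1=\Lambda\,\mathrm{diag}(n_1+\tfrac12,n_2+\tfrac12)\,\Lambda^\dagger,\qquad\Lambda=\frac1{\sqrt{1-|z|^2}}\begin{pmatrix}1&\bar z\\z&1\end{pmatrix}.$$

The Lebesgue measure $d\Sigma=d\Sigma_{11}d\Sigma_{22}d^2\Sigma_{12}$ equals $(1+n_1+n_2)^2dn_1dn_2\,d^2z/(1-|z|^2)^2$. This is immediate at $z=0$, and both sides are $SU(1,1)$ invariant. With $X=\Sigma_0^{-1/2}\Sigma\Sigma_0^{-1/2}$, it follows that

$$d\mu\le\frac{N^3}\pi\,d\Sigma=\frac D\pi\,dX .$$

The set $\{c_1\mathbb 1\le X\le c_2\mathbb 1\}$ has volume $\pi(c_2-c_1)^4/12$. Hence $\mu(\Theta)\le D(2\sinh\Delta)^4/12\le M$.

Along an eigenvector of $X$, the normalised empirical variance is the eigenvalue times the mean of $m$ unit exponential variables. Put $J(\tau)=e^{-\tau}-1+\tau$. For $\Sigma\notin\Theta$, the Chernoff bound gives two cases.

- The largest eigenvalue is $e^{\delta+\tau}$ with $\tau>\eta$. Then $p_\Sigma\le e^{-mJ(\tau)}$.
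- $X\le e^\Delta\mathbb 1$ and the smallest eigenvalue is below $e^{-\Delta}$. Then $p_\Sigma\le e^{-mJ(-\eta)}\le e^{-mJ(\eta)}$.

Therefore

$$\int_{\Sigma\notin\Theta}\sqrt{p_\Sigma}\,d\mu\le\frac D3\int_\eta^\infty e^{4(\delta+\tau)-mJ(\tau)/2}d\tau+\frac D{12}e^{4\Delta-mJ(\eta)/2}.$$

The function $J$ is convex, and our assumptions give $mJ'(\eta)/2\ge9$. The right side is thus at most $(\frac1{15}+\frac1{12})e^{0.4}De^{-mJ(\eta)/2}$. Since $J(\eta)\ge\eta^2(1-\eta)/2$, this is below $\epsilon_{\rm PE}$. ∎

## Appendix C: Limit on symbol-by-symbol filters

We prove Proposition 1, working in nats. Let $x,x'$ be independent retained outcomes, and put $Y=v|x-x'|^2$ and $\theta=4v\sigma^2$. Let $L$ be a constant with $L\ge V_A/(2\xi)$. Equations (3) and (4) give

$$I(a{:}x)\le\frac{\kappa^2\,\mathrm{Var}(x)}{1-u}\le L\,\mathbb EY .$$

Let $\rho$ be the average state of Eve's second mode, and put $q=1-\mathrm{Tr}\rho^2=\mathbb E(1-e^{-Y})$. The eigenvalues of $\rho$ other than the largest are each at most $q$, and they sum to at least $q/2$. That mode is pure given $x$, so

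$$\chi(x{:}E)\ge S(\rho)\ge\frac q2\ln\frac1q .$$

We have $Y\le4v\max(|x|^2,|x'|^2)$, and the retained density is at most $1/P_s$ times that of $\mathcal{CN}(0,\sigma^2)$. Splitting the expectation at $Y=1$ gives

$$\mathbb EY\le2q+\frac2{P_s}(1+\theta)e^{-1/\theta}.$$

If $q\le e^{-4L}$, then $\chi\ge2Lq$, and so $P_s(I-\chi)\le2L(1+\theta)e^{-1/\theta}$.

Otherwise the retained power $s$ satisfies $2vs\ge\mathbb EY\ge q>e^{-4L}$. Jensen's inequality gives $P_se^{s/(2\sigma^2)}\le\mathbb Ee^{|b|^2/(2\sigma^2)}=2$. Therefore

$$P_sI\le4Lvs\,e^{-s/(2\sigma^2)}\le2L\theta\,e^{-vs/\theta}.$$

In both cases the rate is at most $2L(1+\theta)\exp[-e^{-4L}/(2\theta)]$. Since $\theta\le2T\xi\sigma^2$ and $\sigma^2$ is bounded, the proposition follows. ∎
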